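# The tax identity for a Lévy insurance risk process with two-sided jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** If an insurer's capital has no upward jumps, loss-carry-forward tax at rate $\gamma$ raises the survival probability to the power $1/(1-\gamma)$. We extend this identity of Albrecher and Hipp to Lévy processes with jumps of both signs, assuming only that the ladder height of the profits has finite mean. Once the initial capital is increased by a taxed stationary overshoot, the identity holds up to an explicit remainder, which vanishes in the classical cases. For adapted tax rates bounded away from one we find the ruin probability with an explicit relative error, under no moment or tail condition. For processes attracted to a two-sided stable law we show that the power $1/(1-\gamma)$ is wrong, and we find the exponent that replaces it.

## 1. Introduction

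Let $X$ be a Lévy process with $X_0=0$, representing the claims on an insurer less its income. Let $Y_t=-\inf_{s\le t}X_s$ be the record profit and $R=X+Y$ the reflected process. In a loss-carry-forward system only the increments of $Y$ are taxed. Suppose the rate is a progressively measurable process $\Gamma$ with values in $[0,1]$. In the notation of Griffin [15], an insurer with initial capital $u$ has capital $u-R^\Gamma_t$ at time $t$ and is ruined at time $\tau_u^\Gamma$, where

$$R_t^\Gamma=X_t+\int_0^t\Gamma_s\,dY_s,\qquad \tau^\Gamma_u=\inf\{t:R^\Gamma_t>u\}.$$

Put $\psi_\Gamma(u)=P(\tau^\Gamma_u<\infty)$. For a constant rate $\gamma\in[0,1)$ we always write

$$c=1-\gamma .$$

Let $\phi_\gamma(u,b)=1-\psi_\gamma(u,b)$ be the probability that the capital exceeds $b$ before ruin; it equals $1$ if $u>b$. For $b=\infty$ we mean the survival probability $\phi_\gamma(u)=1-\psi_\gamma(u)$. We drop the subscript when $\gamma=0$.

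The basic result in this subject is the *tax identity*: if $X$ is spectrally positive, then

$$\phi_\gamma(u,b)=\phi(u,b)^{1/(1-\gamma)}. \tag{1.1}$$

It was found by Albrecher and Hipp [4] in the Cramér–Lundberg model and extended by Albrecher, Renaud and Zhou [6]. There are versions for level-dependent rates [3, 18], for capital injections [5] and, in matrix form, for one-sided Markov additive processes [1]. All of these use the continuity of $Y$. Albrecher, Badescu and Landriault [2] obtained a related formula in the dual model with exponential gains, where lack of memory takes the place of continuity.

For general two-sided jumps, Griffin [15] found the asymptotics of $\psi_\Gamma$, and of the approach to ruin, under Cramér's condition. His constant shows that (1.1) can fail even to first order as $u\to\infty$. Our purpose is to find what replaces (1.1) for a general Lévy process.

Throughout we assume that the paths of $X$ are not monotone and that $\liminf_{t\to\infty}X_t=-\infty$. Let $\widehat L$ be the local time of $R$ at $0$ and $\widehat H_t=Y_{\widehat L^{-1}_t}$ the descending ladder height process. Denote its Laplace exponent by $\widehat\kappa$, its drift by $d$, its Lévy tail by $\overline\Pi_{\widehat H}$, and put $m=E\widehat H_1$. The mean $m$ is finite if $-\infty<EX_1<0$, and also if $X$ is centred with finite variance.

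When $m<\infty$, let $Z$ be independent of $X$ with the stationary overshoot law

$$P(Z\in dz)=m^{-1}\big(d\,\delta_0(dz)+\overline\Pi_{\widehat H}(z)\,dz\big),\qquad z\ge0 .$$

Let $O_x$ be the distance of $X$ below $-x$ when it first enters $(-\infty,-x]$, and set

$$\varepsilon(u)=\sup_{x\ge u}\ \sup_{z\ge0}\,\big|P(O_x\le z)-P(Z\le z)\big|\le 1 .$$

If $X$ is non-lattice, then $O_x\Rightarrow Z$ and $P(O_x=0)\to d/m$ by renewal theory [8, 10], so $\varepsilon(u)\to0$. Our main result is the following.

**Theorem 1.1.** *Assume $m<\infty$. For all $\gamma\in[0,1)$, $u>0$ and $b\in[u,\infty]$,*

$$\Big|\,E\phi_\gamma\big(u+(1-\gamma)Z,\,b\big)-\big\{E\phi(u+Z,\,b)\big\}^{1/(1-\gamma)}\Big|\le\frac{4}{1-\gamma}\,\varepsilon(u)\,\psi(u,b)\,\psi_\gamma(u,b). \tag{1.2}$$

Thus the tax identity is restored by giving the insurer an initial profit $Z$ and taxing it like any other. If $X$ is spectrally positive, then $Z=0$ and $\varepsilon\equiv0$, and we recover (1.1). The remainder also vanishes in the model of [2]; see Example 3.1.

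We do not claim a closed formula in general. The remainder is, however, small for two separate reasons. It is quadratic in the ruin probabilities. It also carries the factor $\varepsilon(u)$, which does not require ruin to be rare. Theorem 3.1 treats level-dependent rates, Proposition 4.1 removes the averaging over $Z$, and Theorem 4.1 extends the formula of [6] for the present value of the tax.

The next result allows adapted rates and needs no moment at all. Put

$$\widehat H^\Gamma_t=\int_0^{\widehat L^{-1}_t}(1-\Gamma_s)\,dY_s,\qquad \ell(u)=\lim_{t\downarrow0}\frac{\psi(u)-E\psi(u+\widehat H_t)}{t},\qquad I_\Gamma(u)=E\int_0^\infty\ell(u+\widehat H_t^\Gamma)\,dt .$$

The limit exists by Lemma 4.1. For a constant rate, $I_\gamma$ is determined by the two Wiener–Hopf factors of $X$.

**Theorem 1.2.** *Assume $X_t\to-\infty$ and $\Gamma\le\gamma<1$, and let $k=\lceil 1/(1-\gamma)\rceil$. For every $u>0$,*

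$$\big(1-k\psi(u)\big)\,I_\Gamma(u)\le\psi_\Gamma(u)\le\frac{I_\Gamma(u)}{1-\psi(u)} .$$

*In particular $\psi_\Gamma(u)\sim I_\Gamma(u)$ as $u\to\infty$.*

This lets us decide when tax asymptotically multiplies the ruin probability by a constant. Write $\psi\in\mathcal L^{(\alpha)}$ if $\psi(u+x)/\psi(u)\to e^{-\alpha x}$ for all $x$. This holds with $\alpha>0$ under the non-lattice Cramér condition [9] and in the convolution equivalent case [17]. It holds with $\alpha=0$ in the subexponential case.

**Theorem 1.3.** *Assume $X_t\to-\infty$, and let $\Gamma$ be bounded away from $1$.*

*(i) If $\psi\in\mathcal L^{(\alpha)}$ with $\alpha>0$, then*
$$\frac{\psi_\Gamma(u)}{\psi(u)}\to\widehat\kappa(\alpha)\int_0^\infty Ee^{-\alpha\widehat H^\Gamma_t}\,dt .$$
*Given ruin, the deficit $R^\Gamma_{\tau^\Gamma_u}-u$ converges in law to a limit that does not depend on $\Gamma$.*

*(ii) If $\psi\in\mathcal L^{(0)}$, $m<\infty$ and $Y_t^{-1}\int_0^t\Gamma_s\,dY_s\to\Gamma_\infty$ a.s., then $\psi_\Gamma(u)/\psi(u)\to E[(1-\Gamma_\infty)^{-1}]$.*

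*(iii) Suppose $m<\infty$ and $X$ has negative jumps. Then $\psi_\gamma/\psi$ converges for every $\gamma\in(0,1)$ if and only if $\psi\in\mathcal L^{(\alpha)}$ for some $\alpha\ge0$. For any one $\gamma\in(0,1)$, it converges to the classical value $1/(1-\gamma)$ if and only if $\psi\in\mathcal L^{(0)}$.*

For rates bounded away from $1$, part (i) contains the Cramér estimate of [15].

Finally we show that the power law itself can break down when $m=\infty$.

**Assumption S.** There is a continuous increasing function $\theta:(0,\infty)\to(0,\infty)$ such that $X_{\theta(b)}/b\Rightarrow X_1^*$ as $b\to\infty$, where $X^*$ is strictly stable of index $\beta\in(0,2)$ with jumps of both signs.

Under this assumption put $p=\beta P(X^*_1>0)$ and $r=\beta-p$. Both lie in $(0,1)$.

**Theorem 1.4.** *Assume S and let $\gamma\in[0,1)$. The equation*

$$\int_0^\infty\frac{(1+(1-\gamma)y)^s-(1+y)^p}{y^{1+r}(1+y)^p}\,dy=0 \tag{1.3}$$

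*has a unique root $s=s(\gamma)$ in $(0,\beta)$. For every $u>0$, $\phi_\gamma(u,b)$ is regularly varying in $b$ with index $-s$, and $P(\tau_u^\gamma>t)$ is regularly varying in $t$ with index $-s/\beta$. Moreover $s(0)=p$, and $p<s(\gamma)<p/(1-\gamma)$ for $\gamma>0$.*

The case $\gamma=0$ is classical, and (1.1) would predict $s(\gamma)=p/(1-\gamma)$. For the stable process itself, Proposition 5.1 solves the exit problem with tax exactly.

We use the description of tax through the excursions of $R$, as in [18] and [15]. The observation behind Theorem 1.1 is that an excursion which causes ruin must travel down a distance at least $u$ before it ends. It therefore ends with a nearly stationary overshoot. If the process is also started from a stationary overshoot, a standard device of renewal theory, then the profit levels at which such excursions occur form a nearly Poisson process. Tax divides the mean number of its points by $1-\gamma$.

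## 2. Preliminaries

We refer to Chapters IV and VI of [7] for the following facts. Our assumptions imply that $\widehat H$ is an unkilled subordinator. Its renewal measure is $\widehat V(dz)=\int_0^\infty P(\widehat H_t\in dz)\,dt$, and $z\mapsto\widehat V[0,z)$ is subadditive. If $m<\infty$, then $Ee^{-wZ}=\widehat\kappa(w)/(mw)$, while $\widehat V$ has Laplace transform $1/\widehat\kappa(w)$. Hence for Borel $f\ge0$,

$$E\int f(Z+z)\,\widehat V(dz)=\frac1m\int_0^\infty f(z)\,dz. \tag{2.1}$$

Let $e_t$ be the excursion of $R$ at local time $t$, let $\bar e_t$ be its height, and put $\Delta_t=\widehat H_t-\widehat H_{t-}$. If $\widehat H$ jumps with no accompanying excursion, set $e_t\equiv0$. The pairs $(e_t,\Delta_t)$ form a Poisson point process in the filtration of $X$ time-changed by $\widehat L^{-1}$. When the zeros of $R$ are discrete, we follow the usual convention of attaching successive excursions to the points of an independent Poisson process.

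Denote the characteristic measure by $\widehat n$ and set

$$\lambda(x)=\widehat n(\bar e>x),\quad x>0,\qquad\lambda(\infty)=0 .$$

On $(0,\infty)$ the function $\lambda$ is finite, positive and nonincreasing. During the excursion $e_t$ we have $Y=\widehat H_{t-}$ and $R^\Gamma=R-\widehat H^\Gamma_{t-}$; see Lemma 4.1 of [15]. Therefore, up to a null set,

$$\{\tau^\Gamma_u<\infty\}=\{\bar e_t>u+\widehat H^\Gamma_{t-}\text{ for some }t\}. \tag{2.2}$$

The letter $C$ denotes a finite positive constant which may change from line to line.

**Lemma 2.1.** *Assume $m<\infty$, and let $f:[0,\infty)\to\mathbb R$ have finite total variation $\|f\|$. For $y\ge x>0$,*

$$|Ef(O_y)-Ef(Z)|\le\varepsilon(x)\|f\|,\qquad\Big|\frac{\widehat n(f(\Delta);\,\bar e>x)}{\lambda(x)}-Ef(Z)\Big|\le\varepsilon(x)\|f\| .$$

**Proof.** Up to an additive constant, $f$ is a signed mixture of indicators of half-lines with total weight $\|f\|$. This gives the first bound. For the second, apply the Markov property of $\widehat n$ at first passage above $x$. Given that the position is then $y\ge x$, the variable $\Delta$ has the law of $O_y$. ∎

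## 3. The Reflected Process

Let $a:[0,\infty)\to(0,\infty]$ be nondecreasing with $a(0)<\infty$. For $y\ge0$ define

$$F(y)=P\big(R_t\le a(y+Y_t)\text{ for all }t\big),\qquad M(y)=\int\lambda(a(y+z))\,\widehat V(dz).$$

Then $F$ is nondecreasing and $M$ is nonincreasing. We begin by decomposing at the last excursion which crosses the boundary.

**Lemma 3.1.** *If $M(y)=\infty$, then $F(y)=0$. If $M(y)<\infty$, then*

$$1-F(y)=\int\widehat n\big(F(y+z+\Delta);\ \bar e>a(y+z)\big)\,\widehat V(dz). \tag{3.1}$$

**Proof.** Let $\sigma_1<\sigma_2<\cdots$ be the local times $t$ at which $\bar e_t>a(y+\widehat H_{t-})$, and let $N$ be their number. They have no finite accumulation point, since $\lambda(a(0))<\infty$. By the strong Markov property at $\sigma_j$,

$$P(N=j)=E\big[F(y+\widehat H_{\sigma_j});\ \sigma_j<\infty\big].$$

Summing over $j\ge1$ gives

$$P(1\le N<\infty)=E\sum_t F(y+\widehat H_{t-}+\Delta_t)\,\mathbf 1\{\bar e_t>a(y+\widehat H_{t-})\}.$$

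By the compensation formula this is the right side of (3.1), which is at least $F(y)M(y)$. The first assertion follows. If $EN=M(y)<\infty$, then $P(1\le N<\infty)=1-F(y)$. ∎

The next result is a version, for general Lévy processes, of Lehoczky's drawdown formula for diffusions [20].

**Theorem 3.1.** *Assume $m<\infty$ and let $\Lambda=m^{-1}\int_0^\infty\lambda(a(z))\,dz\in[0,\infty]$. Then*

$$\big|EF(Z)-e^{-\Lambda}\big|\le\varepsilon(a(0))\,\big(1-F(0)\big)\big(1-e^{-\Lambda}\big), \tag{3.2}$$

*and $1-e^{-\Lambda}\le2(1-F(0))$.*

**Proof.** Put $\Lambda(y)=m^{-1}\int_y^\infty\lambda(a(z))\,dz$ and $G(y)=EF(y+Z)$.

Suppose first that $\Lambda=\infty$. By (2.1), $M(y)\ge EM(y+Z)=\Lambda(y)=\infty$ for every $y$. Hence $F\equiv0$ and both assertions hold.

Now let $\Lambda<\infty$. Then $M(0)\le\widehat V[0,1)\sum_{j\ge0}\lambda(a(j))<\infty$, so (3.1) holds for all $y$. Replace $y$ by $y+Z$, take expectations and use (2.1):

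$$1-G(y)=\frac1m\int_y^\infty\widehat n\big(F(z+\Delta);\ \bar e>a(z)\big)\,dz. \tag{3.3}$$

The function $F(z+\cdot)$ has total variation at most $1-F(0)$. By Lemma 2.1, the integrand in (3.3) equals $\lambda(a(z))(G(z)+\rho(z))$, where

$$|\rho(z)|\le\rho_0:=\varepsilon(a(0))(1-F(0)).$$

Thus $G$ is absolutely continuous, $G(\infty)=1$, and $G'(y)=-\Lambda'(y)(G(y)+\rho(y))$ a.e. Equivalently,

$$\frac{d}{dy}\big(G(y)e^{\Lambda(y)}\big)=-\Lambda'(y)e^{\Lambda(y)}\rho(y)\quad\text{a.e.}$$

Integrating over $(0,\infty)$ gives $|1-G(0)e^{\Lambda}|\le\rho_0(e^\Lambda-1)$, which is (3.2).

Finally, (3.3) gives $F(0)\Lambda\le1-G(0)\le1-F(0)$. If $F(0)\ge\frac12$, it follows that $1-e^{-\Lambda}\le\Lambda\le2(1-F(0))$. If $F(0)<\frac12$, the last assertion is trivial. ∎

If the slice of record profit at level $z$ is taxed at rate $\gamma(z)$, the relevant boundary is $a(y)=u+\int_0^y(1-\gamma(z))\,dz$. For spectrally positive $X$, (3.2) then becomes the survival formula of Kyprianou and Zhou [18].

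**Proof of Theorem 1.1.** Let $a_\gamma(z)=u+cz$ if $u+cz\le b$, and $a_\gamma(z)=\infty$ otherwise. For this boundary,

$$F(y)=\phi_\gamma(u+cy,b),\qquad\Lambda=\Lambda_0/c,\qquad\text{where }\ \Lambda_0=\frac1m\int_u^b\lambda(x)\,dx .$$

The map $x\mapsto x^{1/c}$ has Lipschitz constant $1/c$ on $[0,1]$. In particular $1-e^{-\Lambda_0/c}\le(1-e^{-\Lambda_0})/c$. Applying (3.2) to $a_\gamma$ and to $a_0$, we obtain

$$\big|E\phi_\gamma(u+cZ,b)-e^{-\Lambda_0/c}\big|\le c^{-1}\varepsilon(u)\,\psi_\gamma(u,b)\,(1-e^{-\Lambda_0}), \tag{3.4}$$

$$\big|\{E\phi(u+Z,b)\}^{1/c}-e^{-\Lambda_0/c}\big|\le c^{-1}\varepsilon(u)\,\psi(u,b)\,(1-e^{-\Lambda_0}).$$

Since $a_\gamma\le a_0$, we have $\psi(u,b)\le\psi_\gamma(u,b)$. By Theorem 3.1, $1-e^{-\Lambda_0}\le2\psi(u,b)$. Adding the two estimates proves (1.2). ∎

**Example 3.1.** Suppose the negative jumps of $X$ are exponential with rate $\mu$. The drift, the Gaussian part and the claims are arbitrary, subject to our standing assumptions. By lack of memory, the jumps of $\widehat H$ are exponential with rate $\mu$.

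If $d=0$, then $O_x$ and $Z$ both have this exponential law, so $\varepsilon\equiv0$ and (1.2) is an exact identity. This covers any subordinator minus a compound Poisson process with exponential jumps. In [2] the subordinator is a pure drift.

If $d>0$, then $x\mapsto\mathbf 1\{O_x>0\}$ is a two-state Markov chain which leaves state $1$ at rate $\mu$. Given $O_x>0$, the overshoot is exponential with rate $\mu$. Hence $\varepsilon(u)\le e^{-\mu u}$, whatever the claims and however small the safety loading.

## 4. General Tax Rates

Until Theorem 4.1 we assume $X_t\to-\infty$. Then $\psi(x)=P(\sup_tX_t>x)$ lies in $(0,1)$ for $x>0$ and tends to $0$. We first use Lemma 3.1 without tax, in order to recover $\lambda$ from $\psi$. For random walks, relations between the maximum of one cycle and the overall maximum go back to Iglehart [16].

**Lemma 4.1.** *For $u>0$ the limit defining $\ell(u)$ exists and equals $\widehat n(\phi(u+\Delta);\bar e>u)$. Moreover*

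$$\phi(u)\lambda(u)\le\ell(u)\le\lambda(u),\qquad\psi(u)=\int\ell(u+z)\,\widehat V(dz). \tag{4.1}$$

**Proof.** Temporarily define $\ell(u)=\widehat n(\phi(u+\Delta);\bar e>u)$. The inequalities are then clear. The identity is Lemma 3.1 with $a(z)=u+z$, for which $F(0)=\phi(u)>0$. The Markov property of $\widehat H$ now gives

$$\psi(u)-E\psi(u+\widehat H_t)=\int_0^tE\ell(u+\widehat H_s)\,ds. \tag{4.2}$$

By dominated convergence $\ell$ is right continuous, and it is bounded on $[u,\infty)$. Divide by $t$ and let $t\downarrow0$. ∎

**Proof of Theorem 1.2.** Let $N$ be the number of local times $t$ with $\bar e_t>u+\widehat H^\Gamma_{t-}$. By (2.2), $\psi_\Gamma(u)=P(N\ge1)$. Put $U_\Gamma(z)=\int_0^\infty P(\widehat H^\Gamma_t<z)\,dt$. The compensation formula and Fubini's theorem give

$$M_\Gamma(u):=EN=E\int_0^\infty\lambda(u+\widehat H^\Gamma_t)\,dt=\widehat n\big(U_\Gamma(\bar e-u);\ \bar e>u\big). \tag{4.3}$$

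For the constant rate $\gamma$, subadditivity gives $U_\gamma(z)=U_0(z/c)\le kU_0(z)$. So by (4.1),

$$\psi_\gamma(u)\le M_\gamma(u)\le kM_0(u)\le k\psi(u)/\phi(u). \tag{4.4}$$

Let $\sigma$ be the first local time counted by $N$. On $\{\sigma<\infty\}$ we have $\widehat H^\Gamma_{\sigma+t}\ge c(\widehat H_{\sigma+t}-\widehat H_\sigma)$. Hence $N-1$ is at most the corresponding count, at constant rate $\gamma$ and capital $u$, for the excursions after $\sigma$. By the strong Markov property,

$$0\le M_\Gamma(u)-\psi_\Gamma(u)=E(N-1)^+\le\psi_\Gamma(u)\,k\psi(u)/\phi(u). \tag{4.5}$$

Also $\phi(u)M_\Gamma(u)\le I_\Gamma(u)\le M_\Gamma(u)$ by (4.1). The theorem follows, because $(1-k\psi)(1+k\psi/\phi)\le1$. ∎

When $m<\infty$, put $W(u)=E\phi(u+Z)$. By (2.1) and (4.1),

$$1-W(u)=\frac1m\int_u^\infty\ell(x)\,dx=c\,EI_\gamma(u+cZ). \tag{4.6}$$

For spectrally positive $X$, the function $W$ is a multiple of the scale function. We can now remove the averaging from Theorem 1.1.

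**Proposition 4.1.** *If $m<\infty$, then as $u\to\infty$,*

$$\psi_\gamma(u)=\big(1+O(\varepsilon(u)\psi(u))\big)\int\ell(u+cz)\,W(u+cz)^{\gamma/c}\,\widehat V(dz).$$

**Proof.** By Lemma 3.1 and (4.4), $\psi_\gamma(u)=\int\ell_\gamma(u+cz)\widehat V(dz)$, where $\ell_\gamma(x)=\widehat n(\phi_\gamma(x+c\Delta);\bar e>x)$. Lemma 2.1, Theorem 1.1 and (4.4) give, uniformly in $x\ge u$,

$$\ell_\gamma(x)/\lambda(x)=W(x)^{1/c}+O(\varepsilon(u)\psi(u)),\qquad\ell(x)/\lambda(x)=W(x)+O(\varepsilon(u)\psi(u)).$$

Divide the first relation by the second and use $W(x)\to1$. ∎

For $\alpha>0$ the next lemma is due to Doney and Griffin [13], following Doney and Maller [14] in the Cramér case. We include a short proof which also covers $\alpha=0$.

**Lemma 4.2.** *If $\psi\in\mathcal L^{(\alpha)}$ with $\alpha\ge0$, then $\lambda(u)/\psi(u)\to\widehat\kappa(\alpha)$.*

**Proof.** The left side of (4.2), divided by $\psi(u)$, tends to $1-e^{-t\widehat\kappa(\alpha)}$. For any $x>0$, the right side lies between $t\phi(u)\lambda(u+x)P(\widehat H_t\le x)$ and $t\lambda(u)$. Letting $u\to\infty$ and then $t\downarrow0$ gives

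$$\widehat\kappa(\alpha)\le\liminf\lambda/\psi\le\limsup\lambda/\psi\le e^{\alpha x}\widehat\kappa(\alpha).$$

Now let $x\downarrow0$. ∎

**Proof of Theorem 1.3.** By (4.5), $\psi_\Gamma\sim M_\Gamma$ and $\psi\sim M_0$.

(i) Lemma 4.2 gives $\lambda(u+y)/\lambda(u)\to e^{-\alpha y}$. Since $\lambda$ is monotone, this ratio is at most $Ce^{-\alpha y/2}$ for all $y\ge0$ and all large $u$. As $\widehat H^\Gamma\ge c\widehat H$ for some $c>0$, dominated convergence in (4.3) gives the stated limit.

Let $D_u$ be the deficit, and let $\overline X'$ be an independent copy of $\sup_tX_t$. Fix $x\ge0$ and put $g(y)=P(y+\overline X'>x)$. For an excursion higher than $v$, let $D(v)$ be its overshoot at first passage above $v$.

Continue the excursion past its lifetime as a free Lévy process. By the Markov property, $\widehat n(g(D(v));\bar e>v)$ is the measure of the event that $\bar e>v$ and the continued path ever exceeds $v+x$. It can do so during the excursion, or afterwards from a nonpositive starting point. Therefore

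$$\lambda(v+x)\le\widehat n\big(g(D(v));\ \bar e>v\big)\le\lambda(v+x)+\lambda(v)\psi(v).$$

Sum $g(D(u+\widehat H^\Gamma_{t-}))$ over the excursions counted by $N$, and apply the compensation formula. By (4.5), the terms after the first have total expectation $o(\psi_\Gamma(u))$. Thus

$$P(\tau^\Gamma_u<\infty,\ D_u+\overline X'>x)=M_\Gamma(u+x)+o(\psi_\Gamma(u))=(e^{-\alpha x}+o(1))\psi_\Gamma(u).$$

It follows that

$$E(e^{-wD_u}\mid\tau_u^\Gamma<\infty)\to\frac{\alpha}{(\alpha+w)Ee^{-w\overline X'}},\qquad w>0 .$$

The limit does not involve $\Gamma$ and tends to $1$ as $w\downarrow0$.

(ii) By the strong law, $\widehat H^\Gamma_t/t\to m(1-\Gamma_\infty)$ a.s. Hence

$$\frac1z\int_0^\infty\mathbf 1\{\widehat H^\Gamma_t<z\}\,dt\to\frac1{m(1-\Gamma_\infty)}\quad\text{a.s. as }z\to\infty .$$

These variables are dominated by the corresponding ones for a constant rate, which converge a.s. and in mean by the elementary renewal theorem. Therefore $U_\Gamma(z)/U_0(z)\to E[(1-\Gamma_\infty)^{-1}]$.

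For fixed $z_0$, the excursions with $\bar e\le u+z_0$ contribute $O(\lambda(u))$ to (4.3). This is $o(\psi(u))$ by Lemma 4.2. So $M_\Gamma(u)/M_0(u)$ has the same limit as $U_\Gamma(z)/U_0(z)$.

(iii) Both sufficiency statements follow from (i) and (ii). For necessity, note that $P(Z>0)>0$. Also, by the strong Markov property,

$$\psi(u+x)\ge\psi(u)\psi(x),\qquad u,x\ge0. \tag{4.7}$$

Suppose $\psi_\gamma/\psi\to L_\gamma$. Then $1\le L_\gamma\le2/c$ by (4.4). Theorem 1.2 and (4.6) give

$$cL_\gamma\,E\psi(u+cZ)\sim E\psi(u+Z). \tag{4.8}$$

First let $L_\gamma=1/c$ for one $\gamma\in(0,1)$. Then $E[\psi(u+cZ)-\psi(u+Z)]=o(\psi(u))$. Choose $0<x_1<x_2$ with $P(cZ\le x_1,\ Z\ge x_2)>0$. Using (4.7), we get $\psi(u+x_1)-\psi(u+x_2)=o(\psi(u+x_1))$. Since $\psi$ is monotone, $\psi\in\mathcal L^{(0)}$.

Now suppose that $L_\gamma$ exists for every $\gamma$. Fix a sequence $\gamma_j\uparrow1$ along which $(1-\gamma_j)L_{\gamma_j}$ converges, say to $K$. By (4.7) and Helly's theorem, every sequence tending to infinity has a subsequence $u_n$ such that

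$$\psi(u_n+x)/\psi(u_n)\to g(x),\qquad x\ge-1 .$$

Here $g$ is bounded, positive and nonincreasing, and $g(0)=1$. From (4.8), $cL_\gamma Eg(x+cZ)=Eg(x+Z)$. Letting $\gamma=\gamma_j\uparrow1$ gives $Kg(x)=Eg(x+Z)$ at continuity points of $g$. That is,

$$(mK-d)\,g(x)=\int_0^\infty g(x+z)\,\overline\Pi_{\widehat H}(z)\,dz\quad\text{for a.e. }x\ge-1,$$

and in particular $mK>d$.

The Lau–Rao theorem [19] states that a nonnegative, locally integrable solution on a half-line of $g(x)=\int g(x+z)\sigma(dz)$, where $\sigma$ is an absolutely continuous measure on $(0,\infty)$, is a.e. a multiple of an exponential. By monotonicity, $g(x)=e^{-\alpha x}$ for all $x>-1$, with $\alpha\ge0$. Then $Ee^{-\alpha Z}=K$, which determines $\alpha$ independently of the subsequence. Hence $\psi\in\mathcal L^{(\alpha)}$. ∎

We end this section with the present value of the tax at discount rate $\delta>0$,

$$v_\gamma(u)=\gamma E\int_0^{\tau^\gamma_u}e^{-\delta t}\,dY_t .$$

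Here $X$ need not drift to $-\infty$. Assume instead that for some $\Phi>0$,

$$Ee^{-\Phi X_1}=e^\delta,\qquad E|X_1|e^{-\Phi X_1}<\infty .$$

This restricts only the gains. Define $Q$ by $dQ=e^{-\Phi X_t-\delta t}dP$ on $\mathcal F_t$. By convexity of the cumulant, $X$ has finite negative mean under $Q$.

In the next theorem and its proof, $Z,O_x,\widehat\kappa,m,\lambda,\varepsilon,\phi,\psi$ and $W$ all refer to $X$ under $Q$. In particular $\psi(u)\le e^{-\Phi u}$. Let $\widetilde Z$ have law proportional to $e^{-\Phi z}Q(Z\in dz)$, and put $W_\delta(x)=e^{\Phi x}W(x)$.

**Theorem 4.1.** *As $u\to\infty$,*

$$E\big[\gamma\widetilde Z+v_\gamma(u+c\widetilde Z)\big]=\frac\gamma{1-\gamma}\int_u^\infty\Big(\frac{W_\delta(u)}{W_\delta(b)}\Big)^{1/(1-\gamma)}db+O(\varepsilon(u)\psi(u)).$$

*If $\varepsilon\equiv0$, the formula is exact for every $u>0$.*

**Proof.** Write $\tau=\tau_x^\gamma$. Express the integral defining $v_\gamma$ through the passage times of $Y$, at which $X=-Y$, and change measure at each of them. This gives

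$$v_\gamma(x)=\gamma E_Q\int_0^\tau e^{-\Phi Y_t}\,dY_t .$$

By the compensation formula, $K:=E_Q\int_0^\infty e^{-\Phi Y_t}dY_t=\widehat\kappa'(\Phi)/\widehat\kappa(\Phi)$. Let $f(z)=(z+K)e^{-\Phi z}$. From the Laplace transform of $Z$,

$$\bar f:=E_Qf(Z)=\Phi^{-1}E_Qe^{-\Phi Z}.$$

On $\{\tau<\infty\}$, the part of the integral after $\tau$ has conditional mean $e^{-\Phi Y_\tau}E_Qf(O_y)$, evaluated at $y=R_\tau\ge x$. With the convention $Y_\infty=\infty$, Lemma 2.1 and (4.4) give, uniformly in $x\ge u$,

$$v_\gamma(x)=\gamma K-\gamma\bar f\,E_Qe^{-\Phi Y_\tau}+O(\varepsilon(u)\psi(u)).$$

Set $x=u+cZ$, add $\gamma Z$, multiply by $e^{-\Phi Z}/(\Phi\bar f)$ and take expectations. Up to an error of the same order, the left side in the theorem equals

$$\frac\gamma\Phi\big(1-E_Qe^{-\Phi(Z+Y_\tau)}\big)=\gamma\int_0^\infty e^{-\Phi y}\,E_Q\phi_\gamma(u+cZ,u+cy)\,dy .$$

By (3.4) with $\gamma=0$ and $b=\infty$, we have $W(x)=\exp(-m^{-1}\int_x^\infty\lambda)+O(\varepsilon(u)\psi(u))$ for $x\ge u$. A second use of (3.4) gives, uniformly in $y\ge0$,

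$$E_Q\phi_\gamma(u+cZ,u+cy)=\big(W(u)/W(u+cy)\big)^{1/c}+O(\varepsilon(u)\psi(u)).$$

Now substitute $b=u+cy$. If $\varepsilon\equiv0$, each error term is zero. ∎

## 5. The Stable Case

Assume S and fix $\gamma\in[0,1)$. We use the following standard consequences of S.

- The function $\theta$ is regularly varying with index $\beta$.
- The processes $X_{\theta(b)\,\cdot}/b$ converge weakly to $X^*$ in the Skorokhod topology.
- If $\Pi_X$ is the Lévy measure of $X$, then $\theta(b)\Pi_X((-\infty,-b))$ has a finite positive limit.

Both $X$ and $X^*$ oscillate, so ruin is certain.

Let $A_t=u+cY_t$ be the record capital and $S_u$ its value at ruin. Then $\phi_\gamma(u,b)=P(S_u>b)$. Write $S^*$ and $\tau^*$ for $S_1$ and $\tau_1^\gamma$ when $X$ is replaced by $X^*$, and put $h^*(y)=P(S^*>y)$. Below, $B$ is the beta function.

**Proposition 5.1.** *For $z\le0$,*

$$E(S^*)^z=\frac{B(p-z,r)}{B(p,r)\ {}_2F_1(-z,-r;\,p-z;\,\gamma)}. \tag{5.1}$$

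*Equation (1.3) has a unique root $s\in(0,\beta)$, and it satisfies the bounds in Theorem 1.4. The function $h^*$ is continuous, $y^sh^*(y)\le1$ for all $y>0$, and $y^sh^*(y)\to C^*>0$ as $y\to\infty$.*

**Proof.** In this proof $X=X^*$ and $u=1$. The argument follows the idea of the Lamperti representation of a killed stable process [12].

The subordinator $\widehat H$ has no drift. By self-similarity, the measure

$$\nu(dy)=\widehat n(\Delta/x\in dy,\ \bar e\le x)/\lambda(x),\qquad y>0,$$

does not depend on $x$. Put $a_t=1+c\widehat H_t$, and let $\sigma$ be the first $t$ with $\bar e_t>a_{t-}$, so that $S^*=a_{\sigma-}$. For $z<0$ the compensation formula gives $E(S^*)^z=E\int_0^\sigma a_t^z\lambda(a_t)\,dt$, and then

$$1-E(S^*)^z=E\sum_{t\le\sigma}(a_{t-}^z-a_t^z)\mathbf 1\{\bar e_t\le a_{t-}\}=E(S^*)^z\int\big(1-(1+cy)^z\big)\nu(dy).$$

Thus

$$\frac1{E(S^*)^z}=1+\int\big(1-(1+cy)^z\big)\,\nu(dy). \tag{5.2}$$

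To identify $\nu$, we use Euler's integral. For $0<\operatorname{Re}\omega<p$, the substitution $y=t/(1-t)$ gives

$$\int_0^\infty\frac{1-(1+cy)^z}{y^{1-\omega}(1+y)^p}\,dy=B(\omega,p-\omega)-B(\omega,p-z-\omega)\,{}_2F_1(-z,\omega;p-z;\gamma).$$

By analytic continuation this also holds at $\omega=-r$. Define the positive measure

$$\nu_0(dy)=-B(-r,\beta)^{-1}\,y^{-1-r}(1+y)^{-p}\,dy .$$

We obtain

$$1+\int\big(1-(1+cy)^z\big)\nu_0(dy)=\frac{B(p,r)}{B(p-z,r)}\,{}_2F_1(-z,-r;p-z;\gamma). \tag{5.3}$$

For $\gamma=0$, Rogozin's solution of the two-sided exit problem [21] says that $1/S^*$ has the beta law with parameters $(p,r)$. So (5.2) and (5.3) agree when $c=1$. Uniqueness in the Lévy–Khintchine formula gives $\nu=\nu_0$. Since $\nu$ does not depend on $\gamma$, (5.1) follows.

For $c=1$, continue (5.3) analytically to $z=p$. This gives $\int((1+y)^p-1)\nu(dy)=1$. Hence (1.3) is equivalent to

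$$\int\big((1+cy)^s-1\big)\,\nu(dy)=1 .$$

The left side increases continuously from $0$ to $\infty$ as $s$ runs over $(0,\beta)$, so there is a unique root. Its bounds follow from $1+cy<1+y<(1+cy)^{1/c}$, valid for $c<1$ and $y>0$.

Let $J$ be the driftless subordinator whose Lévy measure is the image of $\nu$ under $y\mapsto\log(1+cy)$. By (5.2), $\log S^*$ is distributed as $J$ at an independent unit exponential time. Since $\nu$ is infinite, this law has no atoms.

Change measure by the martingale $e^{sJ_t-t}$. This gives $e^{sx}h^*(e^x)=\widetilde Ee^{-s\chi_x}$ for $x\ge0$, where $\chi_x$ is the overshoot of $J$ over $x$. Under the new measure $J$ is non-lattice, and it has finite mean because $s<\beta$. The remaining assertions follow from the renewal theorem. ∎

**Lemma 5.1.** *As $v\to\infty$, $S_v/v\Rightarrow S^*$ and $\tau^\gamma_v/\theta(v)\Rightarrow\tau^*$.*

**Proof.** Let $\tau^*_x$ be the ruin time for $X^*$ with capital $x$, and let $Y^*_x$ be the record profit at that time. Both are nondecreasing in $x$ and, by scaling, continuous in law. Hence both are a.s. continuous at $x=1$.

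Along any sequence $v\to\infty$, Skorokhod's representation lets us assume that the rescaled paths converge locally uniformly to $X^*$, after time changes tending to the identity. The map $X\mapsto X+\gamma Y$ commutes with time changes and is Lipschitz in the uniform norm. So for each $\eta\in(0,1)$, the rescaled ruin time eventually lies within $o(1)$ of $[\tau^*_{1-\eta},\tau^*_{1+\eta}]$. The rescaled record profit at ruin likewise lies within $o(1)$ of $[Y^*_{1-\eta},Y^*_{1+\eta}]$. Let $\eta\downarrow0$. ∎

Weak convergence alone does not give Theorem 1.4, because with $u$ fixed we are conditioning on an event of vanishing probability. Fix $u$, and write $\tau=\tau_u^\gamma$, $h(b)=P(S_u>b)$ and $T_b=\inf\{t:A_t>b\}$. The negative jumps of $X$ are unbounded, so $h(b)>0$ for all $b$.

Since $R_{T_b}=0$, we have $\{S_u>b\}=\{T_b<\tau\}$. On this event the taxed process starts afresh at time $T_b$ with capital $A_{T_b}$. For $b\ge u$, let $\xi_b\ge1$ have the law of $A_{T_b}/b$ given $T_b<\tau$. By Lemma 5.1 and the continuity of $h^*$, for each $t\ge1$,

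$$\frac{h(tb)}{h(b)}=Eh^*(t/\xi_b)+o(1),\qquad b\to\infty. \tag{5.4}$$

**Lemma 5.2.** *Let $s<s_2<\beta$. For all $b\ge u$ and $x\ge2$,*

$$E(T_b\wedge\tau)\le C\theta(b)h(b),\qquad P(\xi_b>x)\le Cx^{-s_2}.$$

**Proof.** Choose $s_1\in(s,s_2)$, and then $t>1$ with $h^*(t)>t^{-s_1}$. By (5.4), $h(tb)\ge t^{-s_1}h(b)$ for large $b$. Iterating this, and using Potter's bounds [11] for $\theta$, we get

$$h(v)\le C(b/v)^{s_1}h(b),\qquad\theta(v)\le C(v/b)^{s_2}\theta(b),\qquad u/2\le v\le b. \tag{5.5}$$

Before ruin, and while $A\le v$, the process $X$ lies in $[-v/c,v]$. For $v\ge u$ the mean exit time from this interval is at most $C\theta(v)$, whatever the starting point. Indeed, $P(|X_{\theta(v)}|>2v/c)$ is bounded away from $0$ for large $v$, and bounded $v$ is covered by monotonicity.

By the Markov property at $T_{v/2}$, the expected time before ruin with $A\in(v/2,v]$ is therefore at most $C\theta(v)h(v/2)$. Summing over $v=2^{-j}b\ge u$ and using (5.5),

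$$E(T_b\wedge\tau)\le C\theta(b)h(b)\sum_{j\ge0}2^{-j(s_2-s_1)}.$$

This is the first bound. If $T_b<\tau$ and $A_{T_b}>xb$, then $X$ has a jump below $-(x-1)b$ by time $T_b\wedge\tau$. Hence

$$h(b)P(\xi_b>x)\le E(T_b\wedge\tau)\,\Pi_X\big((-\infty,-(x-1)b)\big)\le\frac{Ch(b)\theta(b)}{\theta((x-1)b)}\le Ch(b)x^{-s_2}.\qquad∎$$

**Proof of Theorem 1.4.** By Lemma 5.2, the variables $\xi_b^s\ge1$ are uniformly integrable. Proposition 5.1 then gives, for fixed $t\ge1$,

$$\sup_{b\ge u}\big|K^sEh^*(Kt/\xi_b)-C^*t^{-s}E\xi_b^s\big|\to0\qquad\text{as }K\to\infty .$$

For fixed $K\ge1$, (5.4) gives

$$\frac{h(tKb)}{h(Kb)}=\frac{Eh^*(Kt/\xi_b)+o(1)}{Eh^*(K/\xi_b)+o(1)},\qquad b\to\infty .$$

Letting $b\to\infty$ and then $K\to\infty$ shows that $h(tb)/h(b)\to t^{-s}$. This is the assertion about $\phi_\gamma(u,b)$.

Take $S^*$ independent of $\xi_b$. By (5.4) we now have $P(\xi_bS^*>t)\to t^{-s}$ for $t\ge1$. Hence $E\xi_b^{-w}$ converges for every $w>0$. Since the $\xi_b$ are tight, they converge in law to some $\xi\ge1$.

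Fix $x>0$. By Lemma 5.1 and the regular variation of $\theta$, conditionally on $T_{xb}<\tau$,

$$(\tau-T_{xb})/\theta(b)\Rightarrow(x\xi)^\beta\tau^*,$$

where $\xi$ and $\tau^*$ are independent. Put

$$q(b)=P(\tau>\theta(b))/h(b),\qquad j(x)=x^{-s}P\big((x\xi)^\beta\tau^*>1\big).$$

Then $\liminf q\ge j(x)$ for every $x>0$. In particular $\liminf q>0$.

For an upper bound, let $\eta\in(0,\frac12)$. If $\tau>\theta(b)$, then either $T_{xb}\wedge\tau>\eta\theta(b)$, or $T_{xb}<\tau$ and $\tau-T_{xb}>(1-\eta)\theta(b)$. Bounding the first event by Markov's inequality and Lemma 5.2, we find

$$\limsup q\le\frac{Cx^{\beta-s}}{\eta}+x^{-s}P\big((x\xi)^\beta\tau^*>1-2\eta\big)<\infty .$$

The last term equals $(1-2\eta)^{-s/\beta}j\big(x(1-2\eta)^{-1/\beta}\big)$, which is at most $(1-2\eta)^{-s/\beta}\liminf q$. Let $x\downarrow0$ and then $\eta\downarrow0$. It follows that $q$ has a finite positive limit, so

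$$P(\tau>\theta(b))\sim Ch(b).$$

Since $\theta$ is regularly varying with index $\beta$, the tail of $\tau$ is regularly varying with index $-s/\beta$. ∎
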